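# Conservative Chaotic Processing Model with Provable Lyapunov Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract**—Frameworks that build new chaotic maps from seed maps seldom guarantee that the result is chaotic. This paper introduces the conservative chaotic processing (CCP) model, which adds a delay and a modular reduction to the modulation, switching and fusion operations. Its Lyapunov exponent (LE) is determined by proof. Under modulation by any chaotic control map, the LE is asymptotic in mean to the logarithm of the gain. Under switching, every seed at every gain gives a mixing system with uniform output and an LE above a seed-independent positive constant. Under fusion, Chirikov's formula for the standard map holds with vanishing error, even for two-level forcing that is almost exponentially small in the gain. Four examples are given, and the Shannon entropy, correlation dimension and initial state sensitivity of the switching operation are shown to be optimal.

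## I. Introduction

Chaotic maps serve as signal sources in communication and random number generation. These uses call for a positive Lyapunov exponent (LE), evenly distributed outputs and a parameter range free of periodic windows. Simulation cannot certify such properties, because a window may be narrower than any parameter grid.

The difficulty lies at the turning points of a map, where stretching accumulated over many iterations can be undone. Hua and Zhou's nonlinear chaotic processing (NCP) model [1] combines seed maps by six operations, and its analysis adds or averages the LEs of the seeds. Section II shows that this step is invalid and that two chaotic seeds can yield a stable cycle.

Related work falls into two groups. The first designs chaotification frameworks [2]–[5]. Where a positive LE is proved there, the usual method is to make the Jacobian expanding or triangular, so that cancellations need not be estimated. The second keeps the turning points and studies the standard map with gain $L$, for which Chirikov [6] predicted the LE $\ln(\pi L)$. Positivity for all large $L$ was proved in 2026 [7], and Slijepčević [8] bounded the error in the mean LE by $2^{430}$ for $L\ge\exp(2^{50000})$. With independent uniform noise, Blumenthal, Xue and Young [9] obtained the lower bound $\alpha\ln L$ for each $\alpha<1$. Positivity is also known for noise with many levels [10], for absolutely continuous noise at every gain [11], and for a driver that expands faster than the map itself [12]. None of these results identifies the constant term.

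This paper proposes the conservative chaotic processing (CCP) model and proves three results.

1. **Modulation.** For any chaotic control map, however slowly it expands, the LE divided by $\ln L$ tends to 1 in mean. No large gain has to be excluded.
2. **Switching.** One sign switch per iteration makes every seed chaotic, at every gain and for almost every initial state. The LE is at least $0.034$, and it equals $\ln L+\int_0^1\ln|g'|+o(1)$ for a seed $g$ with $\ln|g'|$ integrable.
3. **Fusion.** The standard map under two-level or Tent-map forcing of size $\varepsilon$ has mean LE $\ln(\pi L)+o(1)$ whenever $\ln(1/\varepsilon)=o(L/\ln L)$. This also sharpens [9, Theorem 1] for that map and widens its noise range.

Several ideas are borrowed. The area-preserving recurrence is Chirikov's. The randomness of backward branches is exploited in [13], and related linear recurrences are treated in [14]. The expander inequality goes back to Margulis and to Gabber and Galil, and its proof by weights follows [15]. Deriving an LE bound from a spectral gap is due to Virtser [16] and was developed in [17], [18]. The new steps, to my knowledge, are the counting of cancellations in Theorems 2 and 4 and the elimination of the seed in Theorem 3.

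Section II gives the background and Section III defines the model. Section IV contains the theorems. Sections V and VI present examples and performance, and Section VII concludes.

## II. Background

### A. Control Maps

The Logistic, Sine and Tent maps are $4py(1-y)$, $p\sin\pi y$ and $2p\min\{y,1-y\}$. The skew Tent map with parameter $a\in(0,1)$ equals $y/a$ for $y<a$ and $(1-y)/(1-a)$ otherwise.

**Definition 1.** Let $f:[0,1]\to[0,1]$ have finitely many strictly monotone $C^1$ pieces. It is a *chaotic control map* if it preserves an absolutely continuous probability measure $\nu$ and its LE is positive $\nu$-almost everywhere. A *companion* of $y$ is a point $y'\ne y$ with $f(y')=f(y)$. Put
$$\gamma_N=\sup\{\nu(S): f^N\text{ is one-to-one on }S\}.$$

By Keller's theorem [19], the Logistic and Sine maps satisfy this definition whenever their LE is positive on a set of positive length. The Tent map satisfies it for all $p\in(1/2,1]$, with a bounded density [20]. The skew Tent map preserves Lebesgue measure.

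**Lemma 1.** Every chaotic control map has $\gamma_N\to0$. The Tent map has $\gamma_N\le C(2p)^{-N}$, where $C$ bounds its density.

*Proof.* If $f^N$ is one-to-one on $S$, the part of $S$ where $|(f^N)'|\ge t$ has length at most $1/t$. Take $t=N$. Since $\nu\{|(f^N)'|<N\}\to0$ and $\nu$ is absolutely continuous, $\gamma_N\to0$. For the Tent map take $t=(2p)^N$. ∎

### B. Limits of the NCP Analysis

The analysis in [1] evaluates each seed's LE along that seed's own orbit, although the combined map follows a different orbit. The following example, of a type known from [21], shows that the conclusion can fail.

Let $c\in(3.67,3.68)$ solve $c^3-2c^2-4c-8=0$. The map $cx(1-x)$ is chaotic, because its critical orbit lands on a repelling fixed point [22]. Follow it by a Tent map with $p\in[0.6,0.9]$, which is also chaotic. The cascade sends $1/2$ to $u=2p(1-c/4)$, and $u$ to $2pcu(1-u)$. The last value is below $0.44$ at $p=0.6$ and above $0.8$ at $p=0.9$. For some $p$ it equals $1/2$, and the cascade then has a superstable 2-cycle.

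A large gain alone does not help. If $L-1/2$ is an integer, $x_{i+1}=4Lr_ix_i(1-x_i)\bmod 1$ has the superstable fixed point $1/2$ for every control sequence $r_i\in\{1,3\}$.

## III. The CCP Model

### A. Operations

The CCP model is
$$y_{i+1}=f(y_i),\qquad x_{i+1}=G(y_i,x_i)-x_{i-1}\pmod 1,\tag{1}$$
where $f$ is a chaotic control map and $x_i\in[0,1)$ is the output. The function $G$ is Borel and piecewise $C^1$ in $x$. Its slope $W=\partial_xG$ satisfies $|W|\le M$ for some finite $M$.

Table I lists three operations. In it, $g$ is the seed, $L$ the gain, $b$ a fixed integer and $R$ a transformation of the control signal. The seed need not be chaotic.

**Table I. Operations of the CCP model**

| Operation | $G(y,x)$ | Control map |
|---|---|---|
| Modulation | $Lg(R(y),x)+bx$ | any |
| Switching | $Lg(x)+s(y)x$, with $s=1$ for $y<a$ and $s=-1$ otherwise | skew Tent |
| Fusion | $Lg(x)+bx+\varepsilon R(y)$ | any |

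### B. Invariant Distribution

Write $z_i=(x_{i-1},x_i)\in\mathbb T^2$, and call $(y_i,z_i)$ the *state* at time $i$. The initial state has law $\mathbb P=\nu\times\mathrm{Leb}$, and $\mathbb E$ denotes its expectation.

For fixed $y_i$, the map $z_i\mapsto z_{i+1}$ is an area-preserving bijection. Hence

$$(y_i,z_j)\text{ has law }\mathbb P\text{ for all }i,j\ge0.\tag{2}$$

In particular, the output is exactly uniform. This is the purpose of the delay.

## IV. Chaotic Behavior Analysis

**Definition 2.** Let $W_i=W(y_i,x_i)$. The LE of (1) is
$$\lambda=\lim_{n\to\infty}\frac1n\ln\|A_n\|,\qquad A_n=\begin{pmatrix}0&1\\-1&W_{n-1}\end{pmatrix}\cdots\begin{pmatrix}0&1\\-1&W_0\end{pmatrix}.$$

By the subadditive ergodic theorem, the limit exists almost everywhere and in mean, and is constant along orbits. It is computed with the control sequence held fixed, so it comes in addition to the positive LE of $f$.

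### A. A General Estimate

Fix $n$ and follow a perturbation backward in time:
$$\delta_n=0,\quad\delta_{n-1}=1,\quad\delta_{j-1}=W_j\delta_j-\delta_{j+1}\quad(0\le j<n).$$
Call the event $J_j=\{|\delta_{j-1}|<|\delta_j|\}$ a *cancellation* at time $j$. Let $\eta$ be the supremum of $\mathbb P(J_j)$ over all $n$ and $0\le j\le n$. Three facts follow from the recursion.

- **(F1)** $J_n$ is empty, and the state at time $j$ determines $\delta_{j-1}$ and $\delta_j$.
- **(F2)** For $j<n$, $J_j$ holds exactly when $\delta_j\neq0$ and $|W_j-\delta_{j+1}/\delta_j|<1$.
- **(F3)** If $J_j$ holds and $|W_j|\ge2$, then $J_{j+1}$ holds.

**Theorem 1.** Let $\ell(t)=\ln\max\{1,|t|-1\}$.

(a) Every system (1) satisfies
$$\mathbb E\ell(W)-2\eta\ln(1+M)\le\mathbb E\lambda\le\mathbb E\ln(1+|W|),$$
$$\mathbb P(\lambda=0)\le\mathbb P(|W|<3)+3\eta\ln(1+M).$$

(b) If $\mathbb P(|W|<t)\le t/K$ for all $t>0$, then
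$$\big|\mathbb E\lambda-\mathbb E\ln|W|\big|\le2\eta\ln(1+M)+\tfrac2K\big(1+\ln(1+K/2)\big).$$

(c) Suppose $|W-Lw|\le B$ for a constant $B$ and a fixed bounded function $w$ that is nonzero almost everywhere, and let $L\to\infty$. If $\eta\to0$, then $\mathbb E|\lambda/\ln L-1|\to0$. If $\eta\ln L\to0$ and $\ln|w|$ is integrable, then
$$\mathbb E\lambda=\ln L+\mathbb E\ln|w|+o(1).$$

*Proof.* (a) The $j$th factor of $A_n$ has norm at most $1+|W_j|$, which gives the upper bound.

Put $D_j=\max\{|\delta_{j-1}|,|\delta_j|\}$. If $J_{j+1}$ fails, then $D_{j+1}=|\delta_j|$ and $\ln(D_j/D_{j+1})\ge\ell(W_j)$. In every case $D_{j+1}\le(1+M)D_j$. Also $D_n=1$ and $D_0\le\|A_n^{-1}\|=\|A_n\|$. Therefore
$$\ln\|A_n\|\ge\sum_{j=0}^{n-1}\Big(\ell(W_j)-2\ln(1+M)\,\mathbf 1_{J_{j+1}}\Big).\tag{3}$$
For any invariant set $Z$, it follows that
$$\mathbb E[\mathbf 1_Z\lambda]\ge\mathbb E[\mathbf 1_Z\ell(W)]-2\eta\ln(1+M).$$
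The whole space gives the lower bound. The set $Z=\{\lambda=0\}$ gives the last inequality, since $\ell(W)\ge\ln2$ when $|W|\ge3$ and $2/\ln2<3$.

(b) We have
$$\ln|t|-\ln(1+2/|t|)\le\ell(t)\le\ln(1+|t|)\le\ln|t|+\ln(1+2/|t|).$$
By hypothesis, $\mathbb E\ln(1+2/|W|)\le K^{-1}\int_0^K\ln(1+2/t)\,dt$, which is at most the last term in (b).

(c) Here $M=O(L)$. By bounded convergence, $\mathbb E\ell(W)/\ln L\to1$. Together with (a) and $\lambda\le\ln L+O(1)$, this proves the first claim. For $L\ge1$, both $\ell(W)-\ln L$ and $\ln(1+|W|)-\ln L$ lie between $\ln(|w|/(B+2))$ and $\ln(|w|+B+1)$. Both tend to $\ln|w|$, so dominated convergence proves the second claim. ∎

It remains to bound $\eta$. The next lemma says that an event is rare if it forces the backward branches of the control map.

**Lemma 2.** Suppose that any two trajectories in a Borel event $E$ that have the same state at time $t+N$ also have the same $y_t$. Then $\mathbb P(E)\le\gamma_N$.

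*Proof.* Let $E'$ be the set of states that trajectories in $E$ occupy at time $t$. It is a finite-to-one image of a Borel set, hence Borel, and $\mathbb P(E)\le\mathbb P(E')$. Describe a state at time $t$ by the pair $(y_t,z_{t+N})$, which has law $\mathbb P$ by (2). For fixed $z_{t+N}$, the hypothesis makes $f^N$ one-to-one on the section of $E'$. Each section thus has $\nu$-measure at most $\gamma_N$, and Fubini's theorem applies. ∎

### B. Chaotic Behavior of Modulation

Call $(y,x)$ *bad* if $|W(y,x)|<2$, or if $|W(y,x)-W(y',x)|<2$ for some companion $y'$. Let $\beta$ be the probability of being bad.

**Theorem 2.** For every $N\ge1$,
$$\eta\le N\beta+\gamma_N.\tag{4}$$
In the modulation operation, let $w(y,x)=\partial_xg(R(y),x)$ be bounded. Suppose that, almost everywhere, $w(y,x)$ differs from $0$ and from $w(y',x)$ for each companion $y'$. Then, for every chaotic control map, $\mathbb E|\lambda/\ln L-1|\to0$ as $L\to\infty$.

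*Proof.* Let $E$ be the event that $J_j$ holds and $(y_i,x_i)$ is not bad for $j\le i<j+N$. By (F1) and (F3), $E$ is empty unless $j+N<n$, and on $E$ all of $J_j,\dots,J_{j+N}$ hold.

Take two trajectories in $E$ with the same state at time $i+1$, where $j\le i<j+N$. They share $x_i$, $\delta_i$ and $\delta_{i+1}$. By (F2), their values of $W_i$ differ by less than 2. Since time $i$ is not bad, their values of $y_i$ are not companions, and so they are equal. The states at time $i$ therefore agree.

By downward induction, Lemma 2 applies and gives $\mathbb P(E)\le\gamma_N$. Adding the probability of a bad time proves (4).

Under the hypothesis on $w$, we have $\beta\to0$, because each point has finitely many companions. Lemma 1 and (4) give $\eta\to0$, and Theorem 1(c) finishes the proof. ∎

For amplitude modulation $g(r,x)=rg(x)$, with $R$ bounded, nonzero and one-to-one, the hypothesis only asks that $g'$ be bounded and nonzero almost everywhere.

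### C. Chaotic Behavior of Switching

Put $\kappa=\big(1-(2-\sqrt3)a(1-a)\big)^{1/2}<1$. For $a=1/2$, $\kappa=\cos(\pi/12)$ and $\ln(1/\kappa)>0.034$.

**Theorem 3.** The switching operation has the following properties for every seed and every gain.

(a) The system is mixing. For all square-integrable $\varphi,\psi$ and all $n\ge1$,
$$|\mathrm{Cov}(\varphi(z_0),\psi(z_n))|\le\kappa^{n-1}\sqrt{\mathrm{Var}\,\varphi\;\mathrm{Var}\,\psi}.$$
This part also holds for $x_i\in\mathbb T^d$ and any Borel seed $g:\mathbb T^d\to\mathbb R^d$.

(b) The LE is almost everywhere constant, and $\lambda\ge\ln(1/\kappa)$.

(c) We have $\eta\le\mathbb P(|W|<2)/\min\{a,1-a\}$. If $\ln|g'|$ is integrable, then
$$\lambda=\ln L+\int_0^1\ln|g'(x)|\,dx+o(1)\qquad(L\to\infty).$$

*Proof. Step 1: eliminating the seed.* Define
$$T_\pm(u_1,u_2)=(u_2,\;Lg(u_2)\pm u_2-u_1),$$
$$h(u_1,u_2)=(u_1+2u_2,\,u_2),\qquad v(u_1,u_2)=(u_1,\,u_2+2u_1).$$
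Direct substitution gives $T_-=T_+\circ h=v^{-1}\circ T_+$.

Let $U,H,V$ be the unitary operators of composition with $T_+,h,v$. Put $Q_H=aI+(1-a)H$ and $Q_V=aI+(1-a)V$. The signs $s(y_i)$ are independent, so $z_i$ is a Markov chain. Its transition operator is $\Pi=Q_HU=UQ_V^*$. Hence
$$\Pi^2=U\,Q_V^*Q_H\,U,\tag{5}$$
and $\|\Pi^2\|$ does not depend on the seed.

We use (5) on two spaces. The first is the zero-mean subspace of $L^2(\mathbb T^{2d})$, identified with $\ell^2(\mathbb Z^{2d}\setminus\{0\})$ by Fourier series. The second, for $d=1$, is $L^2(\mathbb T^2\times\mathbb R^2)$, where each map $T$ acts by $(z,\xi)\mapsto(Tz,DT(z)\xi)$. These lifted maps preserve volume and satisfy the same identities.

In both cases almost every point carries a nonzero label $\xi=(\xi_1,\xi_2)$, either a frequency or a tangent vector. The operators $H$ and $V$ move the label by the two shears above.

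*Step 2: the expander inequality.* The two shears and their inverses change $|\xi|^2$ by
$$4(|\xi_2|^2\pm\xi_1\cdot\xi_2),\qquad4(|\xi_1|^2\pm\xi_1\cdot\xi_2).$$
By the Cauchy–Schwarz inequality, if one change is negative, the other three are positive. Otherwise at least two are positive.

Give a move $P\to P'$ the weight $\omega=1/\sqrt3$, $1$ or $\sqrt3$ according as it lengthens, preserves or shortens the label. Reverse moves have reciprocal weights, and the four weights at each point sum to at most $2\sqrt3$. Integrating
$$2|\varphi(P)\varphi(P')|\le\omega|\varphi(P)|^2+\omega^{-1}|\varphi(P')|^2$$
therefore gives $H+H^*+V+V^*\le2\sqrt3\,I$. Expanding the products yields $Q_HQ_H^*+Q_VQ_V^*\le2\kappa^2I$. For unit vectors $\varphi,\psi$, it follows that
$$4\,\mathrm{Re}\langle Q_H\varphi,Q_V\psi\rangle\le\|Q_H\varphi+Q_V\psi\|^2\le4\kappa^2.$$
Thus $\|Q_V^*Q_H\|\le\kappa^2$. By (5) and $\|\Pi\|\le1$, we have $\|\Pi^n\|\le\kappa^{n-1}$ on both spaces.

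*Step 3: part (a).* The bound on the first space is the covariance inequality. Let $S,S'$ be sets of control values, each specified by the first $m$ signs. For $n\ge m$,
$$\mathbb E[\mathbf 1_S(y_0)\varphi(z_0)\mathbf 1_{S'}(y_n)\psi(z_n)]=\nu(S')\,\mathbb E[\mathbf 1_S(y_0)\varphi(z_0)(\Pi^{n-m}\psi)(z_m)].$$
This tends to $\nu(S)\nu(S')\,\mathbb E\varphi\,\mathbb E\psi$. Such product functions span a dense subspace, so the system is mixing.

*Step 4: part (b).* Ergodicity makes $\lambda$ constant. On the second space take the unit vector $\varphi=\pi^{-1/2}e^{-|\xi|^2/2}$. A Gaussian integral gives
$$\kappa^{n-1}\ge\langle\Pi^n\varphi,\varphi\rangle=\mathbb E\frac2{\|A_n\|+\|A_n\|^{-1}}\ge\mathbb E\frac1{\|A_n\|}.$$
By Jensen's inequality, $\mathbb E\ln\|A_n\|\ge(n-1)\ln(1/\kappa)$.

*Step 5: part (c).* By (2), the sign $s(y_j)$ is independent of the state at time $j+1$. That state determines $x_j$, $\delta_j$ and $\delta_{j+1}$. The two signs give values of $W_j$ that differ by 2, so by (F2) at most one of them produces $J_j$. With (F3),
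$$\mathbb P(J_j)\le\mathbb P(|W|<2)+\max\{a,1-a\}\,\mathbb P(J_{j+1}).$$
Since $\mathbb P(J_n)=0$, the bound on $\eta$ follows. If $\ln|g'|$ is integrable, then $\mathbb P(|W|<2)\le\mathrm{Leb}\{|g'|<3/L\}=o(1/\ln L)$, and Theorem 1(c) applies. ∎

For $g=0$ and $a=1/2$, the perturbations obey the random Fibonacci recurrence up to signs, and its LE is $0.1239\ldots$ [23]. The constant in (b) is therefore within a factor of four of the best possible.

### D. Chaotic Behavior of Fusion

Theorem 2 needs slopes that differ by at least 2. Fusion works with far weaker control, because two branches that both keep cancelling separate exponentially fast.

Let $g$ be $C^2$ with period 1, and write $F(x)=Lg(x)+bx$. Assume that there is $C_0\ge2$ such that, for all $L\ge1$, $t>0$ and $0<|\tau|\le1/2$,
$$\begin{gathered}|F'|,|F''|\le C_0L,\qquad\mathrm{Leb}\{|F'|<t\}\le C_0t/L,\\ \mathrm{Leb}\{x:|F'(x+\tau)-F'(x)|<tL|\tau|\}\le C_0t.\end{gathered}\tag{6}$$

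**Theorem 4.** Let $0\le R\le1$, $0<\varepsilon\le1/2$ and $\theta=L^{-1/7}$. Let $\sigma$ be the $\nu$-measure of the points $y$ having a companion $y'$ with $|R(y)-R(y')|<\theta$. For all $L\ge L_0(C_0)$ and $N\ge1$,
$$\eta\le\gamma_N+CN(\theta+\sigma)+C\,\frac{\ln(1/\varepsilon)}L,\tag{7}$$
where $C$ depends only on $C_0$ and the number of pieces of $f$.

*Proof.* Put $k=\lceil\ln(2/\varepsilon)\rceil$ and $t=j+k+3$. Let $E$ be the event that $J_j$ and the following conditions hold.

1. $|W_m|\ge C_0+4$ for $j\le m<t+N$.
2. $|W_m|\ge\theta L$ for $t-3\le m<t+N$.
3. For $t\le i+1<t+N$ and each companion $y'$ of $y_{i+1}$, the number $\tau=\varepsilon(R(y')-R(y_{i+1}))$ satisfies $|\tau|\ge\theta\varepsilon$ and $|F'(x_i+\tau)-F'(x_i)|\ge\theta L|\tau|$.

By (2) and (6), the probability that one of these conditions fails is bounded by the last two terms of (7). It suffices to show that $\mathbb P(E)\le\gamma_N$. By (F1) and (F3), we may assume $t+N<n$, and on $E$ all of $J_j,\dots,J_{t+N}$ hold.

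Take two trajectories in $E$ with the same state at time $t+N$, and mark the second by a tilde. Suppose that their values of $y_t$ differ. Let $i+1\ge t$ be the last time at which their control values differ. Lift both backward orbits to $\mathbb R$ from a common lift, and write $\Delta$ for differences. For $j\le m\le i$, put
$$r_m=\frac{\delta_{m-1}}{\delta_m},\qquad\rho_m=|\Delta r_m|,\qquad X_m=\max\{|\Delta x_{m-1}|,|\Delta x_m|,\varepsilon\},\qquad\alpha_m=\frac{LX_m}{\rho_m}.$$
Both trajectories cancel at these times, so $\rho_m<2$.

At time $i$ we have $\Delta x_{i+1}=0$, $\Delta x_i=\tau$ and $\Delta r_i=\Delta W_i$. Condition 3 gives $\rho_i\ge\theta^2L\varepsilon$, and (6) gives $X_i\le2C_0L\varepsilon$. Hence $\alpha_i\le2C_0L/\theta^2$.

The relation $r_{m-1}=W_{m-1}-1/r_m$ gives $\Delta r_{m-1}=\Delta W_{m-1}+\Delta r_m/(r_m\tilde r_m)$. It also gives $1/|r_m|\ge|W_{m-1}|-1$, and likewise for $\tilde r_m$. Together with (1) and (6), this yields
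$$\frac{\rho_{m-1}}{\rho_m}\ge(|W_{m-1}|-1)(|\tilde W_{m-1}|-1)-C_0\alpha_m,\tag{8}$$
$$\frac{X_{m-1}}{X_m}\le\min\{C_0L,\;|W_{m-1}|+C_0LX_m\}+2.\tag{9}$$

For $m=i$ and $m=i-1$, use condition 2. When $L$ is large, the right side of (8) is at least $\theta^2L^2/8$ and that of (9) is at most $2C_0L$. Each of these steps multiplies $\alpha$ by at most $16C_0/(\theta^2L)<1$. Therefore
$$\alpha_{i-2}\le512C_0^3/(\theta^6L)\le1.$$

Whenever $\alpha_m\le1$, we have $LX_m\le\rho_m<2$, so the right side of (9) is at most $|W_{m-1}|+2C_0+2$. By condition 1, the right side of (8) is at least this number, which exceeds $e$. Thus $\alpha$ stays at most 1, and $\rho$ grows by a factor of at least $e$ at each further step.

Since $\rho_{i-2}\ge LX_{i-2}\ge\varepsilon$, we obtain $\rho_{i-2-k}\ge2$. This is impossible, because $i-2-k\ge j$. The two values of $y_t$ therefore agree, and Lemma 2 applies. ∎

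For $R(y)=y$ we have $\sigma\to0$. Theorems 1 and 4 then give $\lambda/\ln L\to1$ in mean for every chaotic control map, provided that $\ln(1/\varepsilon)=o(L)$.

## V. Examples of New Chaotic Maps

### A. $\mathcal E_1$

Switching with $a=1/2$ and the Logistic seed gives
$$x_{i+1}=Lx_i(1-x_i)\pm x_i-x_{i-1}\pmod1.$$
By Theorem 3, it is mixing with $\lambda>0.034$ for every real $L$.

For $L\ge2$, the slope $W$ has density at most $1/(2L)$. We may thus take $K=L$ and $M=L+1$, and $\eta\le4/L$. Integration shows that $\mathbb E\ln|W|$ lies between $\ln L-1$ and $\ln L-1+L^{-2}$. Theorem 1(b) gives
$$|\lambda-(\ln L-1)|\le11\ln(L+2)/L.$$
At $L=1000$, almost every initial state has $5.83<\lambda<5.99$.

### B. $\mathcal E_2$

Modulating the Sine seed with the transformation used in [1] gives
$$x_{i+1}=L(1-0.13y_i)\sin\pi x_i-x_{i-1}\pmod1.\tag{10}$$
Let the control map be the Logistic or Sine map at any chaotic parameter. Theorem 2 shows that $\lambda/\ln L\to1$ in mean. No mixing rate is required of the control map.

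### C. $\mathcal E_3$

Use (10) with Tent control and any $p\in(1/2,1]$. The only companion of $y$ is $1-y$, and $|\cos\pi x|\ge|1-2x|$. Every bad point therefore satisfies $|1-2y||1-2x|<5/L$. For $L\ge5$, this region has area $(5/L)(1+\ln(L/5))$.

Taking $N$ proportional to $\ln L$ in (4) gives $\eta=O(\ln^2L/L)$. Theorem 1(b), with $K=0.87\pi L$ and $M=\pi L$, yields
$$\mathbb E\lambda=\ln\frac{\pi L}2+\int\ln(1-0.13y)\,d\nu+O\!\left(\frac{\ln^3L}L\right).$$
This is a valid form of the averaging law sought in [1]. For $p=1$ and $L=10^6$, the choice $N=14$ gives $\eta<9.9\times10^{-4}$ and an error below $0.03$.

### D. $\mathcal E_4$

Fusing the standard map with a Tent control map, $p\in(1/2,1]$, gives
$$x_{i+1}=2x_i+L\sin2\pi x_i+\varepsilon R(y_i)-x_{i-1}\pmod1.$$
Take $R(y)=y$ or the two-level function $R=\mathbf 1_{[1/2,1]}$. In both cases $\sigma=O(\theta)$.

The slope $F'=2+2\pi L\cos2\pi x$ has simple zeros, and
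$$|F'(x+\tau)-F'(x)|\ge8\pi L|\tau|\,|\sin(2\pi x+\pi\tau)|.$$
Hence (6) holds. Also $\int_0^1\ln|F'|=\ln(\pi L)$ for $L\ge1$. Theorems 1(b) and 4, with $N$ proportional to $\ln L$, give
$$\mathbb E\lambda=\ln(\pi L)+O\!\left(\frac{\ln^2L}{L^{1/7}}+\frac{\ln L\,\ln(1/\varepsilon)}L\right).\tag{11}$$

Formula (11) also holds for independent noise that is uniform on $[-\varepsilon,\varepsilon]$. Such noise is the sum of uniform noise on $[-\varepsilon,0]$ and an independent fair choice of $0$ or $\varepsilon$. The second summand is the two-level forcing with $p=1$. Fixing the first summand adds a prescribed sequence to the recurrence, which changes neither (2), nor (3), nor the proof of (7). Averaging over that sequence gives (11). For this noise the LE is almost surely constant [9, Theorem 1(a)], so the formula holds almost surely.

## VI. Performance Analysis

This section applies the four criteria of [1]. All values are derived in exact real arithmetic, and none is simulated.

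### A. Lyapunov Exponent

Table II compares the results with the closest proved statements. The first five rows concern the standard map.

**Table II. Proved LE estimates**

| Result | Forcing | Gain | LE |
|---|---|---|---|
| [8] | none | $\ge\exp(2^{50000})$ | mean $\ln L+O(1)$ |
| [9, Thm. 1] | uniform noise, $\varepsilon\ge L^{-CL^{1-\zeta}}$, $\zeta>0$ | large | $\ge\alpha\ln L$, $\alpha<1$ |
| [10] | noise with many levels | large | positive |
| [11] | absolutely continuous noise | any nonzero | positive |
| Eq. (11) | two-level, Tent or uniform, $\ln(1/\varepsilon)=o(L/\ln L)$ | large | mean $\ln(\pi L)+o(1)$ |
| Thm. 2 | any chaotic control map | large | $(1+o(1))\ln L$ in mean |
| Thm. 3 | one fair sign per step, any seed | any | $>0.034$ almost everywhere |

Three limits should be noted. The method needs a control signal, so it does not recover the unforced results [7], [8]. Theorem 2 of [9] allows still smaller noise under an extra parameter condition. For modulation and deterministic fusion, a nonchaotic set of initial states is not ruled out, although its measure tends to zero under the stated hypotheses.

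### B. Shannon Entropy

The switching operation is ergodic with uniform output. For almost every initial state, each of $2^{10}$ equal bins is therefore visited with limiting frequency $2^{-10}$. The Shannon entropy tends to its maximum of 10 bits for every seed and gain. The best average reported in [1], from series of length 10,000, is 9.66.

### C. Correlation Dimension

Under switching, the pairs $(x_{i-1},x_i)$ equidistribute in the unit square for almost every initial state. The limiting correlation integral at small radius $r$ is thus comparable to $r^2$. The correlation dimension equals 2, the maximum for embedding dimension 2. The best average reported in [1] is 1.61.

### D. Initial State Sensitivity

Run two copies of the switching operation with the same control sequence and with equal or different seeds and gains. Together they form one switching system with $d=2$, which is ergodic by Theorem 3(a). For almost every control value and pair of initial states, however close, the output pairs equidistribute in the unit square. Their correlation coefficient therefore tends to zero.

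## VII. Conclusion

The CCP model replaces the LE addition rule of the NCP model with proved estimates. Modulation gives the LE $(1+o(1))\ln L$ in mean under any chaotic control map. Switching makes every seed chaotic at every gain, with optimal values of the three statistical criteria. Fusion gives Chirikov's formula with vanishing error under extremely weak forcing. Finite-precision behavior and cryptographic security are not addressed. It also remains open whether the exceptional initial states of modulation and fusion form a null set.
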